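\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Threshold estimation with correlated innovations]{Threshold estimation with correlated innovations: a short proof by Hellinger transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chigansky and Kutoyants found the limit law of the Bayes estimator of the threshold in an autoregression driven by colored Gaussian noise. We give a short proof of their theorem, including the convergence of moments and the uniformity in the parameter. Completing a square turns the Hellinger transform of the experiment into the Laplace transform of a quadratic form in the observations near the threshold. One martingale then gives both the compound Poisson limit and an exponential tail bound.
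\end{abstract}

\maketitle

\section{Introduction: the model and the main result}

Consider the threshold autoregression with a hidden noise component
\begin{equation}\label{ar}
\begin{aligned}
X_j&=f_\theta(X_{j-1})+\xi_{j-1}+\eps_j,\\
\xi_j&=a\xi_{j-1}+\zeta_j,
\end{aligned}
\qquad j\ge 1,
\end{equation}
where
$$
f_\theta(x):=\big(\rho^+\one{x\ge\theta}+\rho^-\one{x<\theta}\big)x .
$$
The constants $a,\rho^+,\rho^-$ are known and satisfy
$$
|a|<1,\qquad \rho:=|\rho^+|\vee|\rho^-|<1,\qquad \Delta:=\rho^+-\rho^-\ne0 .
$$
The threshold $\theta$ is an unknown point of a bounded open set $\Theta\subset\Real\setminus\{0\}$. The variables $X_0,\xi_0,\eps_1,\zeta_1,\eps_2,\zeta_2,\dots$ are independent. All are $N(0,1)$, except for $\xi_0\sim N(0,\gamma)$, where $\gamma$ is the positive solution of the stationary Riccati equation
\begin{equation}\label{ric}
\gamma=1+\frac{a^2\gamma}{1+\gamma},\qquad\text{that is,}\qquad a^2\gamma=\gamma^2-1 .
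\end{equation}
Let $L_n(\theta)$ be the likelihood of $(X_0,\dots,X_n)$. For a continuous positive prior density $\pi$ on $\Theta$, the Bayes estimator under quadratic loss is
$$
\widetilde\theta_n:=\frac{\int_\Theta\theta L_n(\theta)\pi(\theta)d\theta}{\int_\Theta L_n(\theta)\pi(\theta)d\theta}.
$$

For independent innovations, the rate $n$ and the compound Poisson limit were discovered by K.~S.~Chan \cite{Ch93} for the least squares estimator. The Bayes estimator was treated in \cite{ChK11} and \cite{CK12}, and \cite{CKl} derives the compound Poisson limit by Tihomirov's method. Least squares estimation in threshold models with moving average terms is studied in \cite{LLL}. The model \eqref{ar} was analyzed by Chigansky and Kutoyants \cite{CK13}. Their result involves the invariant density supplied by the following proposition, which we prove in Appendix \ref{app}.

\begin{prop}\label{prop}
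Under $\P_\theta$, the Markov chain $(X_j,\xi_j)$ has a unique invariant probability. This probability has a continuous positive density $p(x,y;\theta)$.
\end{prop}

\begin{thm}[Chigansky and Kutoyants \cite{CK13}]\label{thm}
For $\theta\in\Theta$, put
$$
\varpi:=\int_\Real p(\theta,y;\theta)dy,\qquad
\beta^2:=\theta^2\Delta^2\frac{1+\gamma^3}{(1+\gamma)(1+\gamma^2)} .
$$
Take Poisson processes $\Pi^\pm$ of intensity $\varpi$ and $N(0,1)$ variables $\eps^\pm_i$, all independent, and define
$$
\ln Z(\pm u):=\sum_{i=1}^{\Pi^\pm(u)}\Big(\beta\eps_i^\pm-\frac12\beta^2\Big),\quad u\ge0,
\qquad
\tilde u:=\frac{\int_\Real uZ(u)du}{\int_\Real Z(u)du}.
$$
If $\phi$ is continuous and grows at most polynomially, then
$$
\lim_n\E_\theta\,\phi\big(n(\widetilde\theta_n-\theta)\big)=\E_\theta\,\phi(\tilde u),
$$
uniformly over $\theta$ in compact subsets of $\Theta$.
\end{thm}

The only earlier proof we know is that of \cite{CK13}. It expands the log-likelihood under the true law, where each visit of $(X_j)$ to the threshold perturbs the Kalman filter at all later times. These perturbations are followed through a decomposition into blocks, which requires mixing estimates for a degenerate Markov chain containing several filters. The tails are bounded in two separate regimes by two moment inequalities for dependent sequences. A general theorem of Ibragimov and Khasminskii \cite{IH} then completes the argument.

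The proof below needs none of these steps. It rests on the fact that a geometric mean of the likelihoods equals the likelihood of the {\em averaged drift} times $e^{-Q}$, where $Q$ is a quadratic form supported on the visits between the competing thresholds. This integrates out the Gaussian jumps of the log-likelihood exactly. The correlation of the noise enters $Q$ through the inverse covariance matrix, and only the diagonal of that matrix matters in the limit, because visits are rare. It remains to count the visits, for which a martingale and a weak law of large numbers suffice. Besides basic facts on weak convergence, we quote only Harris' ergodic theorem and the continuity theorem for moment generating functions.

The ingredients are classical, and our contribution is their combination. Hellinger transforms as a tool for the convergence of experiments belong to Le Cam's theory \cite{LC}. For Hellinger processes and geometric mean measures in filtered models, see \cite{J89} and \cite{DSV}. Poisson limits are derived from conditional probabilities in \cite{F74} and \cite{B78}. The reduction of the tail bound to a count of visits appears, by a different calculation, in \cite{ChK11}, \cite{CK12} and \cite{CK13}. Our passage from likelihood ratios to estimators follows the plan of \cite{IH}, but we carry it out directly, since it is short for step functions.

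\subsection{Generalizations}
Two extensions can be read off the proof.

\medskip\noindent
{\bf 1.} The estimation error has exponential tails, see \eqref{tail}. That bound does not use the convergence of the sequence $(\theta_n)$ in the proof, and so holds locally uniformly in the parameter. Hence for each compact $K\subset\Theta$ there is $c>0$ such that Theorem \ref{thm} holds uniformly on $K$ for continuous $\phi(x)=O(e^{c|x|})$.

\medskip\noindent
{\bf 2.} As remarked in \cite{CK13}, $\xi_0$ may have any known Gaussian law. Its mean cancels in Lemma \ref{lem-sq}, and Lemma \ref{lem-basic} is unaffected. Changing its variance perturbs the matrix $\Gamma$ of Lemma \ref{lem-H} by a matrix of rank one, and $I\le\Gamma\le CI$ still holds. Thus $\Gamma^{-1}$ changes by $\pm vv^\top$ with $\|v\|\le1$, which preserves \eqref{H}. The law of $\xi_0$ is used nowhere else.

\section{The proof of Theorem \ref{thm}}

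\subsection{The notations}
Fix $\theta\in\Theta$ and a sequence $\theta_n\to\theta$. The true parameter for the sample of size $n$ will be $\theta_n$; this accounts for the uniformity, as shown at the end of the proof. Choose $\delta>0$ with $J:=[\theta-2\delta,\theta+2\delta]\subset\Theta$. On $J$, both $|x|$ and $\pi(x)$ are bounded away from zero and infinity. We consider only $n\ge1/\delta$ with $|\theta_n-\theta|\le\delta$. The positive constants $c$ and $C$ may depend on the model, on $\pi$ and on $J$, and may vary between occurrences.

The time indices $i,j$ run over $0,\dots,n-1$. We write $q$ for the $N(0,1)$ density, $|B|$ for Lebesgue measure and $\|\cdot\|$ for the Euclidean norm.

Let $\G$ be the convex set of Borel functions with $|g(x)|\le\rho|x|$. It contains $f_t$ for every real $t$. For $g\in\G$, let $\P_g$ be the law of the system \eqref{ar} with $g$ in place of $f_\theta$. Without a subscript, $\P$ and $\E$ refer to $g=f_{\theta_n}$, or to the limit process $Z$ at the parameter $\theta$. Finally, set
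$$
Z_n(u):=\frac{L_n(\theta_n+u/n)}{L_n(\theta_n)},\quad u\in\Real,
\qquad U_j:=n(X_j-\theta_n).
$$

\subsection{Preliminaries}
Let $\Gamma$ be the covariance matrix of the noise vector $\eta$ with entries $\eta_j:=\xi_j+\eps_{j+1}$, and put $H:=\Gamma^{-1}$ and $\|v\|_H^2:=v^\top Hv$.

\begin{lem}\label{lem-H}
With $\tau:=\dfrac{1+\gamma^3}{(1+\gamma)(1+\gamma^2)}$,
\begin{equation}\label{H}
\|v\|_H^2\ge c\|v\|^2,\qquad \sum_{i,j}|H_{ij}|\le Cn,\qquad \sum_j|H_{jj}-\tau|\le C .
\end{equation}
\end{lem}

\begin{proof}
The first bound holds because $|\Gamma_{ij}|\le C|a|^{|i-j|}$, so that $\Gamma\le CI$.

For the other two we use the Kalman filter. Let $b:=a/(1+\gamma)$ and $\widehat\xi_j:=\gamma\sum_{i<j}b^{j-i}\eta_i$. The errors $d_j:=\xi_j-\widehat\xi_j$ satisfy
$$
d_0=\xi_0,\qquad d_{j+1}=bd_j-b\gamma\eps_{j+1}+\zeta_{j+1},\qquad \eta_j-\widehat\xi_j=d_j+\eps_{j+1}.
$$
By induction and \eqref{ric}, $d_j$ has variance $\gamma$ and is uncorrelated with $d_i+\eps_{i+1}$ for $i<j$. So the variables $\eta_j-\widehat\xi_j$ are independent $N(0,1+\gamma)$. This means that $H=A^\top A/(1+\gamma)$, where $A$ is lower triangular, with $A_{jj}=1$ and $A_{ji}=-\gamma b^{j-i}$ for $i<j$. The rows of $A$ are bounded in $\ell_1$, which gives the second bound. The third follows from
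$$
H_{jj}=\frac1{1+\gamma}\Big(1+\gamma^2\sum_{k=1}^{n-1-j}b^{2k}\Big),
$$
since $\sum_{k\ge1}b^{2k}=(\gamma-1)/(1+\gamma^2)$ by \eqref{ric}.
\end{proof}

Under $\P_g$ we have $X_{j+1}-g(X_j)=\eta_j$, and $\eta$ is independent of $X_0$. Hence $(X_0,\dots,X_n)$ has the density
$$
p_g(x)=\frac{q(x_0)}{\sqrt{\det(2\pi\Gamma)}}\exp\Big(-\frac12\|x^+-g(x)\|_H^2\Big),
$$
where $x^+:=(x_{j+1})_j$ and $g(x):=(g(x_j))_j$. The likelihood $L_n(t)$ is $p_{f_t}$ evaluated at the data. In particular, $Z_n(u)$ depends on $u$ only through the set $\{j:U_j\ge u\}$.

The next lemma is the key to the proof.

\begin{lem}\label{lem-sq}
Let $u_0=0$, let $u_1,\dots,u_d$ be real, and let $\alpha_0,\dots,\alpha_d$ be positive with sum $1$. Put $g_k:=f_{\theta_n+u_k/n}$ and $g:=\sum_k\alpha_kg_k\in\G$. Then
\begin{equation}\label{hel}
\E\prod_{k=1}^dZ_n(u_k)^{\alpha_k}=\E_g\,e^{-Q},\qquad
Q:=\frac12\sum_{k=0}^d\alpha_k\big\|g_k(X)-g(X)\big\|_H^2 .
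\end{equation}
\end{lem}

\begin{proof}
The left hand side equals $\int\prod_{k=0}^dp_{g_k}^{\alpha_k}dx$, and
$$
\sum_k\alpha_k\|x^+-g_k(x)\|_H^2=\|x^+-g(x)\|_H^2+\sum_k\alpha_k\|g_k(x)-g(x)\|_H^2 .\qedhere
$$
\end{proof}

To count visits we use the full filtration $\F_j:=\sigma\{X_i,\xi_i:i\le j\}$, with $\F_{-1}$ trivial. Under $\P_g$, the conditional law of $X_j$ given $\F_{j-1}$ is $N(m_j,1)$, where
$$
m_0:=0,\qquad m_j:=g(X_{j-1})+\xi_{j-1},\quad j\ge1.
$$

\begin{lem}\label{lem-basic}
The following hold for all $g\in\G$, with constants independent of $g$. For a Borel set $B$ and $i\ne j$,
\begin{equation}\label{rare}
\P_g(X_j\in B)\le|B|,\qquad \P_g(X_i\in B,\ X_j\in B)\le|B|^2 .
\end{equation}
Further,
\begin{equation}\label{energy}
\E_g\sum_j(X_j^2+\xi_j^2)\le Cn,\qquad \P_g\Big(\sum_jm_j^2>Cn\Big)\le e^{-n}.
\end{equation}
Finally, for a bounded Borel function $h\ge0$,
\begin{equation}\label{mart}
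\E_g\prod_j\frac{e^{-h(X_j)}}{1-s_j}=1,\qquad
s_j:=\int_\Real\big(1-e^{-h(x)}\big)q(x-m_j)dx .
\end{equation}
\end{lem}

\begin{proof}
Both \eqref{rare} and \eqref{mart} follow by successive conditioning, since $q\le1$ and $\E_g(e^{-h(X_j)}|\F_{j-1})=1-s_j$. The triangle inequality in $\Real^n$ gives
\begin{gather*}
(1-|a|)\|\xi\|\le\|(\xi_0,\zeta_1,\dots,\zeta_{n-1})\|,\\
(1-\rho)\|X\|\le\|\xi\|+\|(X_0,\eps_1,\dots,\eps_{n-1})\|,\qquad \|m\|\le\|X\|+\|\xi\| .
\end{gather*}
Thus $\|X\|^2+\|\xi\|^2+\|m\|^2\le C(1+\chi)$, where $\chi$ is chi-square with $2n$ degrees of freedom. As $\E_g\chi=2n$ and $\P_g(\chi>8n)\le e^{-2n}\E_ge^{\chi/4}=e^{-2n}2^n\le e^{-n}$, we get \eqref{energy}.
\end{proof}

\subsection{Convergence of finite dimensional distributions}

\begin{lem}\label{lem-fdd}
The finite dimensional distributions of $Z_n$ converge to those of $Z$.
\end{lem}

\begin{proof}
Fix $u_k$ and $\alpha_k$ as in Lemma \ref{lem-sq}; in this proof the constants may depend on them. Define
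$$
F(u):=\sum_{k=0}^d\alpha_k\one{u\ge u_k},\qquad
h:=\frac{\beta^2}2F(1-F),\qquad
\Lambda:=\int_\Real\big(1-e^{-h(u)}\big)du .
$$
The function $h$ vanishes outside $[-R,R]$, where $R:=\max_k|u_k|$. We claim that
\begin{equation}\label{claim}
\lim_n\E\prod_{k=1}^dZ_n(u_k)^{\alpha_k}=e^{-\varpi\Lambda}=\E\prod_{k=1}^dZ(u_k)^{\alpha_k}.
\end{equation}

For the second equality, write $\sum_k\alpha_k\ln Z(u_k)$ as a sum over the jumps of $\ln Z$. The jump at $t$ has the weight $w=1-F(t)$ if $t>0$ and $w=F(t)$ if $t<0$. In both cases, averaging over its Gaussian size gives the factor $e^{-\beta^2w(1-w)/2}=e^{-h(t)}$. The product of these factors over the points of a Poisson process of intensity $\varpi$ has mean $e^{-\varpi\Lambda}$.

For the first equality we use \eqref{hel}. The entries
$$
g_k(X_j)-g(X_j)=\Delta X_j\big(\one{U_j\ge u_k}-F(U_j)\big)
$$
vanish unless $|U_j|\le R$, in which case $|X_j-\theta|\le r_n:=|\theta_n-\theta|+R/n$. So they are bounded. Also,
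$$
\sum_k\alpha_k\big(\one{u\ge u_k}-F(u)\big)^2=F(u)\big(1-F(u)\big),
$$
so the diagonal terms of $Q$ add up to $\frac12\sum_jH_{jj}\Delta^2X_j^2F(U_j)(1-F(U_j))$. Since $\beta^2=\tau\Delta^2\theta^2$, the bounds \eqref{rare} and \eqref{H} give
$$
\E_g\Big|Q-\sum_jh(U_j)\Big|\le\frac C{n^2}\sum_{i\ne j}|H_{ij}|+\frac Cn\sum_j\big(|H_{jj}-\tau|+r_n\big)\longrightarrow0 .
$$
As $e^{-x}$ is Lipschitz on $[0,\infty)$, it suffices to show that $\E_ge^{-\sum_jh(U_j)}\to e^{-\varpi\Lambda}$.

Apply \eqref{mart} to the function $x\mapsto h(n(x-\theta_n))$. Then
$$
s_j=\frac1n\int_\Real\big(1-e^{-h(u)}\big)q(\theta_n+u/n-m_j)du,
$$
and since $q\le1$ and $|q'|\le1$,
$$
0\le s_j\le\frac\Lambda n,\qquad \Big|\sum_js_j-\frac\Lambda n\sum_jq(\theta-m_j)\Big|\le\Lambda r_n .
$$
The drift $g$ equals $f_\theta$ outside $[\theta-r_n,\theta+r_n]$. By the law of large numbers in Lemma \ref{lem-lln}, $\sum_js_j\to\varpi\Lambda$ in $\P_g$-probability. For large $n$, the product $\prod_j(1-s_j)^{-1}$ is bounded by a constant, and its logarithm is $\sum_js_j+O(1/n)$. It therefore converges to $e^{\varpi\Lambda}$ in $L_1$. Now \eqref{mart} gives $e^{\varpi\Lambda}\E_ge^{-\sum_jh(U_j)}\to1$, which proves \eqref{claim}.

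By \eqref{claim}, the moment generating function of $W_n:=(\ln Z_n(u_k))_{k=1}^d$ converges to that of $W:=(\ln Z(u_k))_{k=1}^d$ on a nonempty open subset of $\Real^d$. This implies $W_n\Rightarrow W$ (cf. \cite{Y11}), by the following standard argument. Pick a point $\alpha$ of the open set, multiply the laws of $W_n$ and $W$ by $e^{\langle\alpha,\cdot\rangle}$, and normalize. The moment generating functions of the new laws converge in a neighborhood of the origin. By Curtiss' continuity theorem \cite{C42} and the Cram\'er--Wold device, these laws converge weakly. Integrating $\psi e^{-\langle\alpha,\cdot\rangle}$ against them gives $\E\psi(W_n)\to\E\psi(W)$ for all continuous $\psi$ with compact support, as required.
\end{proof}

\subsection{Tightness}

\begin{lem}\label{lem-two}
For all real $u$ and $v$,
\begin{equation}\label{two}
\E|Z_n(u)-Z_n(v)|\le2|u-v|,\qquad \E Z_n^{1/2}(u)\le2e^{-c(|u|\wedge n)} .
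\end{equation}
\end{lem}

\begin{proof}
Let $\Omega_{u,v}$ be the event that some $U_j$ lies in the closed interval with endpoints $u$ and $v$. Outside this event $Z_n(u)=Z_n(v)$. Hence, by \eqref{rare},
\begin{align*}
\E|Z_n(u)-Z_n(v)|&\le\E\big(Z_n(u)+Z_n(v)\big)\mathbf 1_{\Omega_{u,v}}\\
&=\P_{\theta_n+u/n}(\Omega_{u,v})+\P_{\theta_n+v/n}(\Omega_{u,v})\le2|u-v| .
\end{align*}

For the second bound, use \eqref{hel} with $d=1$, $u_1=u$ and $\alpha_0=\alpha_1=1/2$. Choose an open interval $D\subset J$ of length $(|u|/n)\wedge\delta$ lying between $\theta_n$ and $\theta_n+u/n$. On $D$ we have $|g_k(x)-g(x)|=|\Delta x|/2\ge c$. By \eqref{H}, $Q\ge\kappa\sum_j\mathbf 1_D(X_j)$ with a constant $\kappa>0$.

Take $h:=\kappa\mathbf 1_D$ in \eqref{mart}. Since $(x-m)^2/2\le x^2+m^2$, we have $s_j\ge c|D|e^{-m_j^2}$. On the event $\{\sum_jm_j^2\le Cn\}$ from \eqref{energy}, Jensen's inequality then gives $\sum_js_j\ge cn|D|$, and so $\prod_j(1-s_j)\le e^{-cn|D|}$. Consequently,
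$$
\E Z_n^{1/2}(u)\le\E_g\prod_je^{-h(X_j)}\le e^{-n}+e^{-cn|D|}\,\E_g\prod_j\frac{e^{-h(X_j)}}{1-s_j}=e^{-n}+e^{-cn|D|}.\qedhere
$$
\end{proof}

Extend $\pi$ by zero outside $\Theta$ and put $w_n(u):=\pi(\theta_n+u/n)/\pi(\theta)$. A change of variables gives
$$
\tilde u_n:=n(\widetilde\theta_n-\theta_n)=\frac1{I_n}\int_\Real uZ_n(u)w_n(u)du,\qquad I_n:=\int_\Real Z_n(u)w_n(u)du .
$$
The weights $w_n$ converge to $1$ locally uniformly, vanish for $|u|>Cn$, and lie between $c$ and $C$ for $|u|\le\delta n$. Their total integral is $n/\pi(\theta)$, so the upper bound extends to
\begin{equation}\label{w}
\int_{-R}^Rw_n(u)du\le CR\qquad\text{for all }R>0 .
\end{equation}

\begin{lem}\label{lem-tail}
Let $T_n(R):=\int_{|u|>R}|u|Z_n(u)w_n(u)du$. For all integers $R\ge1$,
\begin{align}
\P\big(T_n(R)>Ce^{-cR}\big)&\le Ce^{-cR},\label{T}\\
\P\big(|\tilde u_n|>R+1\big)&\le Ce^{-cR}.\label{tail}
\end{align}
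\end{lem}

\begin{proof}
Consider the integers $k$ for which $w_n$ does not vanish identically on $[k,k+1]$. They satisfy $|k|\le Cn$. So by \eqref{two} there is a constant $c_0>0$ such that $\E Z_n^{1/2}(u)\le Ce^{-4c_0|k|}$ on each of these intervals.

Divide $[k,k+1]$ into $N:=\lceil e^{c_0|k|}\rceil$ equal closed cells. By \eqref{rare}, the probability that some cell contains two of the $U_j$ is at most $Nn^2(Nn)^{-2}=1/N$. If no cell does, then every value of $Z_n$ on $[k,k+1]$ is taken at one of the $N+1$ endpoints. Markov's inequality gives
$$
\P\Big(\sup_{[k,k+1]}Z_n>e^{-4c_0|k|}\Big)\le\frac1N+(N+1)Ce^{-2c_0|k|}\le Ce^{-c_0|k|}.
$$
Sum this over $|k|\ge R$. Outside an event of probability at most $Ce^{-c_0R}$, we obtain from \eqref{w}
$$
T_n(R)\le C\sum_{|k|\ge R}(1+|k|)^2e^{-4c_0|k|}\le Ce^{-c_0R},
$$
which is \eqref{T}.

Next, let $0<t\le1$. With probability at least $1-t$, no $U_j$ falls in $[0,t]$. Then $Z_n=1$ on $[0,t]$ and $I_n\ge ct$. Hence $\P(I_n<t)\le Ct$ for all $t>0$. Since $|\tilde u_n|\le R+T_n(R)/I_n$, this bound and \eqref{T} imply \eqref{tail}.
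\end{proof}

\subsection{Convergence of the estimators}
By the law of large numbers, $\ln Z(u)/|u|\to-\varpi\beta^2/2<0$ a.s. as $|u|\to\infty$. Thus $\int(1+|u|)Z(u)du<\infty$ a.s., and we can define the random vectors
$$
B_n:=\int_\Real(1,u)Z_n(u)w_n(u)du,\qquad B:=\int_\Real(1,u)Z(u)du .
$$
For an integer $R\ge1$, let $[u]:=\lfloor R^3u\rfloor/R^3$ and
$$
B_n^R:=\int_{-R}^R(1,u)Z_n([u])w_n(u)du,\qquad B^R:=\int_{-R}^R(1,u)Z([u])du .
$$
Each of these is a finite linear combination of values of the process, so $B_n^R\Rightarrow B^R$ as $n\to\infty$ by Lemma \ref{lem-fdd}. Moreover,
$$
\|B_n-B_n^R\|\le2T_n(R)+\int_{-R}^R(1+|u|)\,\big|Z_n(u)-Z_n([u])\big|\,w_n(u)du,
$$
and the last integral has mean at most $C/R$, by \eqref{two} and \eqref{w}. In view of \eqref{T}, $B_n-B_n^R\to0$ in probability as $R\to\infty$, uniformly in $n$. The first bound in \eqref{two} passes to $Z$ by Fatou's lemma, so in the same way $B^R\to B$ in probability.

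These three convergences imply $B_n\Rightarrow B$ \cite[Theorem 3.2]{Bil}. The first coordinate of $B$ is positive, and therefore $\tilde u_n\Rightarrow\tilde u$. By \eqref{tail}, the variables $\phi(\tilde u_n)$ are uniformly integrable. Writing $G_n(t):=\E_t\,\phi\big(n(\widetilde\theta_n-t)\big)$ and $G(t):=\E_t\,\phi(\tilde u)$, we have proved that
\begin{equation}\label{cc}
G_n(\theta_n)\to G(\theta)\qquad\text{whenever }\theta_n\to\theta\in\Theta .
\end{equation}

Suppose that $G_n\to G$ fails to be uniform on some compact subset of $\Theta$. Then there are $t_k\to\theta\in\Theta$ and $n_k\uparrow\infty$ such that $|G_{n_k}(t_k)-G(t_k)|$ stays away from zero. By \eqref{cc} for constant sequences, we can also choose $n_k'\uparrow\infty$ with $G_{n_k'}(t_k)-G(t_k)\to0$. But \eqref{cc} shows that $G_{n_k}(t_k)$ and $G_{n_k'}(t_k)$ both tend to $G(\theta)$. This contradiction completes the proof of Theorem \ref{thm}. \qed

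\appendix
\section{The ergodic lemmas}\label{app}

We need ergodicity for one fixed transition kernel only, namely the kernel $P$ of $Y_j:=(X_j,\xi_j)$ under $\P_\theta$. We use Harris' theorem in the following form.

\begin{thm}[{\cite[Theorem 1.2]{HM}}]\label{harris}
Let $P$ be a Markov kernel and $V\ge0$ a finite measurable function with $PV\le\lambda V+K$, where $0<\lambda<1$ and $K\ge0$. Suppose that, for some $R>2K/(1-\lambda)$, the measures $P(z,\cdot)$ with $V(z)\le R$ dominate a common nonzero measure. Then $P$ has a unique invariant probability $\mu$, and there are $C>0$ and $r<1$ such that
\begin{equation}\label{geo}
|P^k\psi-\mu(\psi)|\le Cr^k(1+V)
\end{equation}
for all $k\ge1$ and all measurable $|\psi|\le1$.
\end{thm}

\begin{proof}[Proof of Proposition \ref{prop}]
Take $V(x,y):=|x|+M|y|$ with $M:=2/(1-|a|)$. Then
$$
PV(x,y)\le\rho|x|+(1+M|a|)|y|+1+M\le\Big(\rho\vee\frac{1+|a|}2\Big)V(x,y)+1+M .
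$$
The transition density $q(x'-f_\theta(x)-y)\,q(y'-ay)$ is bounded away from zero for $(x',y')\in[0,1]^2$ and $(x,y)$ in any sublevel set of $V$. So Theorem \ref{harris} applies. By invariance, $\mu$ has the density
$$
p(x',y';\theta)=\int q(x'-f_\theta(x)-y)\,q(y'-ay)\,\mu(dx,dy),
$$
which is continuous and positive.
\end{proof}

Integrating the last formula over $y'$ shows that
\begin{equation}\label{varpi}
\varpi=\mu(\psi_0)>0,\qquad\text{where}\quad\psi_0(x,y):=q(\theta-f_\theta(x)-y).
\end{equation}
The following lemma compares the averages of $\psi$ and $P^k\psi$, a device familiar from \cite{Br60}.

\begin{lem}\label{lem-lln}
Let $g_n\in\G$ coincide with $f_\theta$ outside intervals $J_n$ with $|J_n|\to0$. Then
$$
\lim_n\E_{g_n}\Big|\frac1n\sum_jq(\theta-m_j)-\varpi\Big|=0 .
$$
\end{lem}

\begin{proof}
For measurable $|\psi|\le1$, put $S_n(\psi):=n^{-1}\sum_j\psi(Y_j)$. The martingale differences $\psi(Y_{j+1})-\E_{g_n}(\psi(Y_{j+1})|\F_j)$ have variance at most $1$. The conditional expectation here equals $P\psi(Y_j)$ unless $X_j\in J_n$. So, by \eqref{rare},
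$$
\E_{g_n}|S_n(\psi)-S_n(P\psi)|\le n^{-1/2}+2/n+2|J_n|\longrightarrow0 .
$$
Apply this to $\psi_0,P\psi_0,\dots,P^{k-1}\psi_0$, and then use \eqref{varpi}, \eqref{geo} and \eqref{energy}:
$$
\varlimsup_n\E_{g_n}|S_n(\psi_0)-\varpi|=\varlimsup_n\E_{g_n}|S_n(P^k\psi_0)-\mu(\psi_0)|\le Cr^k .
$$
Since $k$ is arbitrary, the left hand side is zero. Finally, $\psi_0(Y_j)=q(\theta-m_{j+1})$ unless $X_j\in J_n$. Hence $S_n(\psi_0)$ differs from the average in the statement by at most $|J_n|+1/n$ in $L_1$.
\end{proof}

\end{document}
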